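# Local limit theorems for walks in intermittent dynamical environments: ergodic media, nonlinear maps and all tail exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leppänen proved a quenched local limit theorem for a particle crossing a chain of piecewise affine intermittent maps. His theorem requires tail exponent β > 2, more than eight moments, and polynomial mixing of the medium. We prove a Gaussian local limit theorem assuming only ergodicity and a second moment, and show that this moment is necessary for expanding maps. We also prove stable and Mittag-Leffler local limit theorems for 0 < β ≤ 2. These results allow nonlinear maps. They cover every stationary ergodic chain of Liverani–Saussol–Vaienti maps with parameters in a compact set. Finally, we determine the critical moment exponent for Leppänen's original formula.

## 1. Setting and results

### 1.1 The model

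Each site $x\in\mathbb Z_+$ carries a sequence $1=\omega^x_0>\omega^x_1>\cdots\to0$. For $k\ge1$ put $I_{x,k}=[\omega^x_k,\omega^x_{k-1})$ and $p_x(k)=|I_{x,k}|$, and put $I_{x,0}=[1,2)$. The local map $U_x:[0,1)\to[0,2)$ fixes $0$ and maps each $I_{x,k}$, $k\ge1$, onto $I_{x,k-1}$ by an increasing $C^1$ diffeomorphism.

A particle starts at a uniformly distributed point $u_0\in[0,1)$ and moves by
$$u_{n+1}=x+U_x(u_n-x)\qquad\text{if }u_n\in[x,x+1).$$
Let $X_n=\lfloor u_n\rfloor$, let $T_x$ be the hitting time of site $x$, and let $\tau_x=T_{x+1}-T_x$. The symbols $P,E$ refer to $u_0$, with the environment $(U_x)$ fixed. The symbols $\mathbb P,\mathbb E$ refer to a random environment. Write
$$\bar F_x(y)=P(\tau_x>y),\quad m_x=E\tau_x,\quad \mu_N=ET_N,\quad\sigma_N^2=\operatorname{Var}T_N .$$

In the *affine case*, $U_x$ is affine on each $I_{x,k}$. This is the model of [L]. There the $\tau_x$ are independent and $\bar F_x(k)=\omega_k^x$. In general the $\tau_x$ are dependent.

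Let $\Phi_{x,k}:[0,1)\to I_{x,k}$ be the inverse of $U_x^k-1$. **Throughout we assume:**

**(H1)** Either we are in the affine case, or there are nonrandom $\lambda<1$ and $K_0$ with $\Phi_{x,k}'\le\lambda$ and $\operatorname{Lip}(\log\Phi'_{x,k})\le K_0$ for all $x,k$.

**(H2)** $\liminf_N N^{-1}\sum_{x<N}\sum_kp_x(k)p_x(k+1)>0$.

By Birkhoff's theorem, (H2) holds almost surely in every stationary ergodic environment.

### 1.2 Previous results

Leskelä and Stenlund [LS] treated affine maps with geometric sojourn times. Their quenched theorem assumes more than five moments of $m_0$ and a φ-mixing condition.

The best result I know for intermittent environments is Leppänen's [L, Theorems 2.5 and 2.9], in the affine case. Let $\mu=\lim\mu_N/N$, $\sigma^2=\lim\sigma_N^2/N$ and $M_k=\min\{N:\mu_N\ge k\}$. Let $h_k$ be the density of $N(M_k,k\sigma^2/\mu^3)$. He proves
$$\sup_x\Big|P(X_n=x)-\frac1\mu\sum_{k=1}^nh_k(x)\,\omega^x_{n-k}\Big|=o(n^{-1/2}).\tag{L}$$
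For stationary environments his hypotheses include the following.

- For some $\beta>2$, the variable $A=\sup_kk^\beta\omega^0_k$ has a moment of order $q>\max\{8,2/(\beta-2)\}$.
- The strong mixing coefficients are $O(n^{-v})$ with $v>2q/(q-8)$.
- Certain ratios of the $p_0(k)$ satisfy a further moment condition.

Related Gaussian local limit theorems are known for nearest-neighbour walks in i.i.d. environments [DG], and for sums along sequential or random systems and inhomogeneous Markov chains [DFGV, DH, BH, HPW]. Stable local limit theorems are known for a single map or flow [AD, MPT]. Quenched stable laws in the sense of weak convergence appear in [ANT]. For the present model in an inhomogeneous medium, I know of no local limit theorem with nonlinear maps, with infinite variance, or under ergodicity alone.

### 1.3 Finite variance

Let $g_2$ be the standard normal density.

**Theorem 1.** (a) Assume
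$$\lim_{R\to\infty}\limsup_{N\to\infty}\frac1N\sum_{x<N}\sum_{k>R}k^2p_x(k)=0.\tag{U}$$
Then $\sigma_N^2\asymp N$. As $n\to\infty$, uniformly in $x\ge1$,
$$P(X_n=x)=\frac1{\sigma_x}\sum_{j=0}^ng_2\Big(\frac{n-j-\mu_x}{\sigma_x}\Big)\bar F_x(j)+o\Big(\frac{m_x}{\sqrt n}\Big).\tag{1}$$
Moreover, with $s_n=\sigma_{M_n}$,
$$\sum_x\Big|P(X_n=x)-\frac{m_x}{s_n}\,g_2\Big(\frac{n-\mu_x}{s_n}\Big)\Big|\to0.\tag{2}$$

(b) Let $(U_x)$ be stationary and ergodic with $\mathbb E\sum_kk^2p_0(k)<\infty$. Then (U) holds almost surely, and $\mu_N/N$ and $\sigma_N^2/N$ converge almost surely to positive constants.

(c) Let $(U_x)$ be stationary and ergodic with $U_x'\ge1$ and $\mathbb E\sum_kk^2p_0(k)=\infty$. Then there is no local limit law on the diffusive scale. Almost surely, as $x\to\infty$,
$$\max_kP(T_x=k)=o(x^{-1/2}),\qquad \sup_nP(X_n=x)=o(m_xx^{-1/2}).$$

In Leppänen's setting, part (b) needs only $\mathbb EA^{2/\beta}<\infty$, and no mixing.

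### 1.4 Infinite variance

Here we make two assumptions.

**(P)** There are $\ell_x,\beta_x$ in a compact subset of $(0,\infty)$ with $\sup_x|k^{\beta_x}\omega^x_k-\ell_x|\to0$ as $k\to\infty$. With $\beta=\inf_x\beta_x$, each set $\{x:\beta_x<\beta+\varepsilon\}$, $\varepsilon>0$, has positive lower density.

**(I)** $\lim_{y\to\infty}\liminf_NN^{-1}\sum_{x<N}E(\tau_x\wedge y)^2=\infty$.

Given (P), condition (I) forces $\beta\le2$ and is automatic when $\beta<2$. The infimum $\beta$ need not be attained.

Let $\chi(z)$ be $z$, $z\wedge1$ or $0$ according as $\beta>1$, $\beta=1$ or $\beta<1$. Put $\kappa=1-\beta/2$. For $\beta<2$, let $g_\beta$ be the stable density with characteristic function
$$\hat g_\beta(s)=\exp\int_0^\infty\big(e^{isz}-1-is\chi(z)\big)\,\kappa\beta z^{-\beta-1}\,dz .$$
Define
$$G_N(y)=\sum_{x<N}\bar F_x(y),\qquad V_N(a)=\sum_{x<N}E\min(1,\tau_x^2/a^2),$$
$$m_x[a]=a\,E\chi(\tau_x/a),\qquad\mu_N[a]=\sum_{x<N}m_x[a].$$
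For $\beta>1$ the last two quantities are just $m_x$ and $\mu_N$. For $N\ge1$, let $a_N\ge1$ be the unique solution of $V_N(a_N)=1$, and let $b_N=\mu_N[a_N]$.

**Theorem 2.** Assume (P) and (I).

(a) We have $a_x=x^{1/\beta+o(1)}$ and
$$P(X_n=x)=\frac1{a_x}\sum_{j=0}^n\Big[g_\beta\Big(\frac{n-j-b_x}{a_x}\Big)+o(1)\Big]\bar F_x(j),$$
where $o(1)\to0$ as $x\to\infty$, uniformly in $n$ and $j$.

(b) Let $1\le\beta\le2$. With $M_n=\min\{N:b_N\ge n\}$ and $s_n=a_{M_n}$,
$$\sum_x\Big|P(X_n=x)-\frac{m_x[s_n]}{s_n}\,g_\beta\Big(\frac{n-\mu_x[s_n]}{s_n}\Big)\Big|\to0 .$$

(c) Let $\beta<1$. Let $f_\beta$ be the density of $\kappa S^{-\beta}$, where $S$ has density $g_\beta$, and set $f_\beta(0)=0$. This is a Mittag-Leffler density, and
$$\sum_x\big|P(X_n=x)-\bar F_x(n)\,f_\beta(G_x(n))\big|\to0 .$$

Together, Theorems 1 and 2 cover the nonlinear maps of [LSV], which motivated the affine model of [L].

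**Corollary 3.** Let $(\alpha_x,\zeta_x)$ be any stationary ergodic sequence in a compact subset of $(0,\infty)\times(0,1)$, and let
$$U_x(u)=\begin{cases}u+(1-\zeta_x)(u/\zeta_x)^{1+\alpha_x},&u<\zeta_x,\\ 1+(u-\zeta_x)/(1-\zeta_x),&u\ge\zeta_x.\end{cases}$$
If $\alpha_0<1/2$ a.s. and $\mathbb E(1-2\alpha_0)^{-1}<\infty$, then Theorem 1(a) applies almost surely. In every other case Theorem 2 applies almost surely, with $\beta=1/\operatorname{ess\,sup}\alpha_0$. The same holds for the affine maps with the same $\omega_k^x$.

### 1.5 The critical moment for (L)

Unlike (1), formula (L) has an unweighted error and is Gaussian in $x$ rather than in $\mu_x$. It needs more moments, and we determine how many.

**Theorem 4.** Consider the affine case.

(a) Formula (L) holds if, for some $0\le2\eta<\delta\le1$ and $\mu,\sigma>0$,
$$\sum_{x<N}E\tau_x^{2+\delta}=O(N),\qquad m_N=O(N^\eta),\tag{3}$$
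$$\mu_N=\mu N+o(N^{1-\eta}),\qquad\sigma_N^2=\sigma^2N+o(N^{1-\eta}),\tag{4}$$
$$\max_{0\le l\le\sqrt N}|\mu_{N+l}-\mu_N-l\mu|=o(N^{1/2-\eta}).\tag{5}$$

(b) Let the environment be stationary, let $\beta>2$, and let $A=\sup_kk^\beta\omega_k^0$. Suppose $\mathbb EA^q<\infty$ for some
$$q>q_c(\beta):=\max\Big\{\frac4\beta,\ \frac2{\beta(\beta-2)}\Big\}.$$
Suppose the strong mixing coefficients are $O(n^{-v})$ with $v>(q\beta+2)/(q\beta-4)$. Then (L) holds almost surely.

(c) For every $\beta>2$ there is an i.i.d. environment with $\mathbb EA^q<\infty$ for all $q<q_c(\beta)$ in which (L) fails with positive probability.

Part (a) contains [L, Theorem 2.5]. Conditions (B1), (B2), (B3) there give (4), (3), (5) respectively, and (H2) is derived in the proof of [L, Lemma 3.4].

Part (b) contains [L, Theorem 2.9], since $q>8$ gives $(q\beta+2)/(q\beta-4)<3/2$. For $\beta=3$, the moment threshold drops from $8$ to the optimal value $4/3$. I do not settle the endpoint $q=q_c$, and I do not claim that the mixing exponent is optimal.

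Below, $c$ and $C$ denote positive constants that do not depend on the space and time variables.

## 2. Transfer operators

Put
$$L_{x,k}f=\Phi_{x,k}'\cdot f\circ\Phi_{x,k},\qquad L_x^t=\sum_ke^{itk}L_{x,k},\qquad L_x=L^0_x .$$
Integrals without limits are over $[0,1)$, so $\int L_{x,k}f=\int_{I_{x,k}}f$.

Let $\rho_{N,k}$ be the density of the entry point $u_{T_N}-N$ on the event $\{T_N=k\}$, and let $\rho_N=\sum_k\rho_{N,k}$. By change of variables,
$$\psi_N^t:=L^t_{N-1}\cdots L^t_01=\sum_ke^{itk}\rho_{N,k},\qquad\phi_N(t):=Ee^{itT_N}=\int\psi^t_N .$$

In the affine case set $K=K'=0$ and $\xi=1/2$. Otherwise choose $K$ with $K':=\lambda K+K_0<K$, and then $\xi\in(0,e^{-K'})$ with $K'\le K(1-\xi e^{K'})$. Put $\theta=1-\xi$.

Let $\mathcal C$ be the cone of positive functions on $[0,1)$ with $\operatorname{Lip}(\log f)\le K$. Each $f\in\mathcal C$ satisfies $e^{-K}\int f\le f\le e^K\int f$. Define
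$$\|f\|=\inf\Big\{\sum_i|z_i|\int f_i:\ f=\sum_iz_if_i,\ z_i\in\mathbb C,\ f_i\in\mathcal C\Big\},$$
where countable sums are allowed. Then $|\int f|\le\|f\|$ and $\sup|f|\le e^K\|f\|$, and $\|f\|=\int f$ on $\mathcal C$. To bound the norm of any of our operators, it suffices to test it on $\mathcal C$.

The next proof subtracts a constant from a log-Lipschitz density. This is a standard coupling step; see [KKM]. We use it to extract independent summands, in the spirit of [DM].

**Lemma 5.** We have $\rho_N\in\mathcal C$, $\|L_x^t\|\le1$ and $\|L_{x,k}\|\le e^Kp_x(k)$. If $\int f=0$, then $\|L_xf\|\le\theta\|f\|$. Finally,
$$\|\psi^t_N\|\le e^{-\xi^2\Gamma_N(t)/4},\qquad\Gamma_N(t):=\sum_{x<N}\sum_{j,k}p_x(j)p_x(k)\big(1-\cos t(j-k)\big).\tag{6}$$

*Proof.* Let $f\in\mathcal C$ and $h=L_{x,k}f$. Then $\operatorname{Lip}(\log h)\le K'$, which gives the first three claims. Also $h-\xi\int h\ge(1-\xi e^{K'})h$, so $h-\xi\int h\in\mathcal C$ by the choice of $\xi$. Summing over $k$ gives
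$$L_x^tf=\xi\Big(\int L^t_xf\Big)1+\tilde L^t_xf,\qquad\|\tilde L_x^t\|\le\theta .$$
Taking $t=0$ proves the contraction on functions of integral zero.

Put $\hat p_x(t)=\sum_ke^{itk}p_x(k)$. The decomposition gives $\|L_x^t1\|\le1-\xi(1-|\hat p_x(t)|)$, and hence
$$\|L^t_xL^t_{x-1}\|\le\xi\|L_x^t1\|+\theta\le1-\xi^2(1-|\hat p_x(t)|).$$
Group the factors of $\psi_N^t$ into consecutive pairs in the two possible ways, and take the geometric mean of the two bounds. This gives
$$\|\psi_N^t\|\le\exp\Big(-\frac{\xi^2}2\sum_{x<N}(1-|\hat p_x(t)|)\Big).$$
Now use $1-|\hat p_x|\ge\frac12(1-|\hat p_x|^2)$. ∎

In particular $P(\tau_x=k)=\int_{I_{x,k}}\rho_x\asymp p_x(k)$, uniformly. By (H2),
$$\Gamma_N(t)\ge cNt^2\qquad(|t|\le\pi,\ N\ge1).\tag{7}$$

Put $d_x(t)=E|e^{it\tau_x}-1|$ and $T_J=\sum_{x\in J}\tau_x$. Inequality (9) below is an analogue of Newman's inequality for associated variables [N].

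**Lemma 6.** We have
$$\|\psi^t_N-\phi_N(t)\rho_N\|\le C\sum_{w<N}\theta^{N-w}d_w(t).\tag{8}$$
For any partition of $\{0,\dots,N-1\}$ into intervals $J$,
$$\Big|\phi_N(t)-\prod_JEe^{itT_J}\Big|\le C\sum\nolimits^*\theta^{x-w}d_w(t)d_x(t),\tag{9}$$
where $\sum^*$ runs over pairs $w<x$ lying in different intervals. When the means are finite, $|\operatorname{Cov}(\tau_w,\tau_x)|\le C\theta^{x-w}m_wm_x$ for $w<x$.

*Proof.* By Lemma 5, $\|L^t_x-L_x\|\le Cd_x(t)$. Write
$$\psi_N^t-\rho_N=\sum_{w<N}L_{N-1}\cdots L_{w+1}f_w,\qquad f_w=(L_w^t-L_w)\psi_w^t .$$
Replacing each $f_w$ by $f_w-\rho_{w+1}\int f_w$ turns the left side into $r_N:=\psi_N^t-\phi_N(t)\rho_N$. The contraction in Lemma 5 gives (8).

For $y<z$,
$$\phi_z(t)-\phi_y(t)Ee^{it(T_z-T_y)}=\int L^t_{z-1}\cdots L^t_yr_y .$$
Since $\int r_y=0$, the right side equals
$$\sum_{y\le x<z}\int L^t_{z-1}\cdots L^t_{x+1}(L_x^t-L_x)L_{x-1}\cdots L_yr_y .$$
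Its modulus is at most $C\sum_{y\le x<z}d_x(t)\theta^{x-y}\|r_y\|$. Applying this to successive intervals and using (8) gives (9).

Finally, let $f=\sum_k(k-m_w)L_{w,k}\rho_w$. Then $\int f=0$, $\|f\|\le2m_w$, and the covariance equals $\sum_kk\int L_{x,k}L_{x-1}\cdots L_{w+1}f$. Apply Lemma 5. ∎

Call a sequence of triples $(N,a,b)$ with $N,a\to\infty$ *good for* a continuous density $g$ if:

1. $e^{-isb/a}\phi_N(s/a)\to\hat g(s)$ for each $s$;
2. $\max_{x<N}d_x(s/a)\to0$ for each $s$;
3. for some $\gamma>0$, $\|\psi_N^{s/a}\|\le Ce^{-c|s|^\gamma}$ whenever $|s|\le\pi a$.

**Lemma 7.** Along a good sequence, uniformly in $k\in\mathbb Z$ and $j\ge0$,
$$P(T_N=k,\ \tau_N>j)=\frac1a\Big[g\Big(\frac{k-b}a\Big)+o(1)\Big]\bar F_N(j).$$

*Proof.* Fourier inversion gives
$$a\rho_{N,k}(u)=\frac1{2\pi}\int_{-\pi a}^{\pi a}e^{-isk/a}\psi_N^{s/a}(u)\,ds .$$
By (8) and conditions 1 and 2, $\sup_u|e^{-isb/a}\psi_N^{s/a}(u)-\hat g(s)\rho_N(u)|\to0$ for each $s$. Condition 3 allows dominated convergence. Since $\rho_N\ge e^{-K}$, we get
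$$a\rho_{N,k}(u)=\big[g((k-b)/a)+o(1)\big]\rho_N(u)$$
uniformly in $k$ and $u$. Integrate over $[0,\omega^N_j)$. ∎

We combine this lemma with the identity
$$P(X_n=x)=\sum_{j\ge0}P(T_x=n-j,\ \tau_x>j),\tag{10}$$
in which the terms with $j>n$ vanish.

We also use the following form of Scheffé's argument.

**(S)** Let $\pi_n\ge0$ have total mass tending to 1. Suppose that for each $\varepsilon>0$ there are sets $W_n$ with $\liminf\pi_n(W_n)\ge1-\varepsilon$ and $\sum_{x\in W_n}|P(X_n=x)-\pi_n(x)|\to0$. Then $\sum_x|P(X_n=x)-\pi_n(x)|\to0$.

Indeed, both measures give the complement of $W_n$ mass at most $\varepsilon+o(1)$.

## 3. Proof of Theorem 1

Condition (U) implies
$$\sum_{x<N}E\tau_x^2=O(N),\qquad\sum_{x\in W_N}E\tau_x^2=o(N)\ \text{ if }W_N\subset[0,2N],\ |W_N|=o(N).\tag{11}$$
In particular $N\le\mu_N\le CN$ and $\max_{x\le2N}m_x=o(\sqrt N)$.

Lemma 6 gives $\operatorname{Var}T_J\le C\sum_{x\in J}E\tau_x^2$, so $\sigma_N^2\le CN$. By (6) and (7), $|\phi_N(t)|\le e^{-cNt^2}$ for $|t|\le\pi$. Expanding at $t=0$ gives $\sigma_N^2\ge cN$.

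**Step 1: if $a/\sigma_N\to1$, then $(N,a,\mu_N)$ is good for $g_2$.** Condition 3 follows from (6) and (7). Condition 2 follows from $d_x(t)\le|t|m_x$.

For condition 1, fix $s$ and an integer $B$, and put $t=s/a$. Cut $\{0,\dots,N-1\}$ at the points of one residue class modulo $B$. A pair $w<x$ is separated for at most $x-w$ of the $B$ classes. So for some class,
$$\sum\nolimits^*\theta^{x-w}m_wm_x\le\frac1B\sum_{w<x<N}(x-w)\theta^{x-w}m_wm_x\le\frac{CN}B .$$
Let $T'$ be a sum of independent copies of the resulting block sums $T_J$. By Lemma 6,
$$|\phi_N(t)-Ee^{itT'}|\le Cs^2/B,\qquad|\operatorname{Var}T'-\sigma_N^2|\le CN/B .$$
We have $\max_JET_J=o(\sqrt N)$ and
$$E[T_J^2;\,T_J>R]\le B^2\sum_{x\in J}E[\tau_x^2;\,\tau_x>R/B].$$
Thus (U) gives Lindeberg's condition for the centred blocks, and $Ee^{it(T'-\mu_N)}-e^{-t^2\operatorname{Var}T'/2}\to0$. Let $N\to\infty$ and then $B\to\infty$.

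**Step 2: proof of (1).** Fix $\varepsilon>0$ such that $\mu_{x+1}\le n/2$ for $x\le\varepsilon n$ and large $n$. For $x>\varepsilon n$, (1) follows from Step 1, Lemma 7 and (10).

For $1\le x\le\varepsilon n$, Chebyshev's inequality gives $P(X_n=x)\le P(T_{x+1}>n)=O(1/n)$. In the main term of (1), the indices $j\le n/4$ contribute $O(e^{-cn})$. The other indices have $\bar F_x(j)\le4m_x/n$, so they contribute $O(m_x/n)$.

**Step 3: proof of (2).** We have $cn\le M_n\le n$, so $s_n\asymp\sqrt n$. Put $z_x=(n-\mu_x)/s_n$. The approximation in (2) is $\pi_n(x)=(z_x-z_{x+1})g_2(z_x)$.

The terms with $x\le2n$ form a Riemann sum for $g_2$ whose mesh tends to zero and whose range exhausts $\mathbb R$. For $x>2n$ we have $\pi_n(x)\le Cxe^{-cx}$. So the total mass tends to 1, and the mass of $W=\{x:|z_x|\le R\}$ tends to $\int_{-R}^Rg_2$.

For large $n$, the set $W$ is an interval of length $O(\sqrt n)$ containing $M_n$. For $x\in W$, (11) gives
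$$|\sigma_x-s_n|^2\le\operatorname{Var}(T_x-T_{M_n})\le C\sum_{w\in W}E\tau_w^2=o(n).$$
Hence $(x,s_n,\mu_x)$ is good along every sequence $x=x_n\in W$. Since $g_2$ is Lipschitz, Lemma 7 and (10) give, uniformly on $W$,
$$|P(X_n=x)-\pi_n(x)|\le o(m_x/s_n)+CE\tau_x^2/s_n^2 .$$
The sum over $W$ tends to zero, by (11) and $\sum_Wm_x\le(2R+1)s_n$. Apply (S).

**Step 4: part (b).** Birkhoff's theorem gives (U). Put $S_w=\sum_kk^2p_w(k)$. By Lemma 5,
$$\|\rho_w-L_{w-1}\cdots L_{w-B}1\|\le2\theta^B .$$
Replacing $\rho_w$ by this approximation changes $m_w$ and $\operatorname{Cov}(\tau_w,\tau_{w+d})$ by at most $C\theta^B(S_w+S_{w+d})$. It turns them into fixed integrable functions of $(U_{w-B},\dots,U_{w+d})$.

Apply Birkhoff's theorem and let $B\to\infty$. The averages over $w$ of $m_w$, and of $\operatorname{Cov}(\tau_w,\tau_{w+d})$ for each $d\ge0$, converge almost surely to constants. The covariance bound in Lemma 6 allows summation over $d$. The limits of $\mu_N/N$ and $\sigma_N^2/N$ are positive by part (a).

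**Step 5: part (c).** Since $U_0'\ge1$, the sequence $p=p_0$ is nonincreasing. Thus $\sum_{j\le k/2}p(j)\ge\frac13\sum_{j\le k}p(j)$ for $k\ge2$, and
$$\sum_{j,k}p(j)p(k)(j-k)^2\ge\frac1{12}\sum_{k\ge2}k^2p(k)\sum_{j\le k}p(j)\ge\frac1{24}\Big(\sum_kk^2p(k)-1\Big).$$
The last step holds because the maximum of two independent samples from $p$ equals $k$ with probability at most $2p(k)\sum_{j\le k}p(j)$.

So the left side has infinite expectation. Restrict the sum defining $\Gamma_N$ to $j,k\le R$, apply Birkhoff's theorem, and let $R\to\infty$. Almost surely, $\Gamma_N(s/\sqrt N)\to\infty$ for every $s\ne0$.

Fourier inversion, (6), (7) and dominated convergence now give $\sup_{k,u}\rho_{N,k}(u)=o(N^{-1/2})$. Both claims follow, the second by (10). ∎

## 4. Proof of Theorem 2

We use the classical facts that $g_\beta$ is Lipschitz and that $g_\beta(z)\le C(1+|z|)^{-1-\beta}$; see [Z].

### 4.1 Tail estimates

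Since $\rho_x\in\mathcal C$, condition (P) gives, uniformly in $x$,
$$\bar F_x(y)\sim\rho_x(0)\ell_xy^{-\beta_x}\quad(y\to\infty),\qquad\bar F_x(y)\asymp(1+y)^{-\beta_x}\quad(y\ge0).\tag{12}$$
Hence, for $\varepsilon>0$ and $N\ge N_\varepsilon$,
$$c_\varepsilon N(1+y)^{-\beta-\varepsilon}\le G_N(y)\le CN(1+y)^{-\beta}.\tag{13}$$
The upper bound holds for all $N$. The lower bound uses only the sites with $\beta_x<\beta+\varepsilon$. These sites therefore carry at least a fixed fraction of $G_N(y)$, while the sites with $\beta_x\ge\beta+2\varepsilon$ carry a fraction $O(y^{-\varepsilon})$.

Applying (12) term by term now gives
$$G_N(az)/G_N(a)\to z^{-\beta}\qquad(N,a\to\infty,\ z>0),\tag{14}$$
and, for $a\ge1$ and $N\ge N_\varepsilon$,
$$\frac{G_N(az)}{G_N(a)}\le\begin{cases}C_\varepsilon z^{-\beta-\varepsilon},&z\le1,\\ Cz^{-\beta},&z\ge1.\end{cases}\tag{15}$$

We have $V_N(a)=\int_0^12zG_N(az)\,dz\ge G_N(a)$. Dominated convergence for $\beta<2$, and Fatou's lemma for $\beta=2$, give
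$$G_N(a)/V_N(a)\to\kappa\qquad(N,a\to\infty).\tag{16}$$
By (13), $V_N(a)\le C_\gamma Na^{-\gamma}$ for every $0<\gamma<\beta$. Together with the lower bound in (13), this gives $a_N=N^{1/\beta+o(1)}$.

**Proposition 8.** If $N\to\infty$ and $V_N(a)\to1$, then $(N,a,\mu_N[a])$ is good for $g_\beta$.

*Proof.* Since $V_N(a)\ge N\min(1,a^{-2})$, we have $a\to\infty$. Then (I) gives $N/a^2\to0$.

*Condition 2.* For every $y>0$, the Cauchy–Schwarz inequality gives
$$d_x(s/a)\le\frac{C_s}aE(\tau_x\wedge a)\le\frac{C_s}a\Big(y+\bar F_x(y)^{1/2}\big(E(\tau_x\wedge a)^2\big)^{1/2}\Big).$$
Therefore
$$\sum_{x<N}d_x(s/a)^2\le C_s\Big(\frac{y^2N}{a^2}+V_N(a)\sup_x\bar F_x(y)\Big).$$
Letting $N\to\infty$ and then $y\to\infty$ shows that $\sum_{x<N}d_x(s/a)^2\to0$.

*Condition 1.* Apply (9) with one-point intervals. Then use $|w-e^{w-1}|\le|w-1|^2$, valid for $|w|\le1$. With $h(z)=e^{isz}-1-is\chi(z)$, this gives
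$$e^{-is\mu_N[a]/a}\phi_N(s/a)=\exp\Big(\sum_{x<N}Eh(\tau_x/a)\Big)+o(1).$$
By (14) and (16), $G_N(az)\to\kappa z^{-\beta}$. There are three cases.

- If $1<\beta<2$, the exponent equals $\int_0^\infty h'(z)G_N(az)\,dz$, and $|h'(z)|\le C_s\min(z,1)$. By (15) it tends to $\int_0^\infty h'(z)\kappa z^{-\beta}dz$. After integration by parts this is the exponent defining $\hat g_\beta(s)$.
- If $\beta\le1$, then $h$ is bounded. Replacing $h(z)$ by $h(z\wedge R)$ costs $O(R^{-\beta})$, by (15). Dominated convergence then applies on $[0,R]$, because $h'$ is bounded, and is $O(z)$ when $\beta=1$. Let $R\to\infty$.
- If $\beta=2$, then $h'$ is bounded and $h'(z)=-s^2z+O(z^2)$. By (15) the exponent is $-\frac12s^2V_N(a)+O(G_N(a))$, which tends to $-s^2/2$.

*Condition 3.* We first show that
$$\Gamma_N(t)\ge cV_N(1/t)\qquad(0<t\le\pi).\tag{17}$$
By (P), choose $k_0$ with $\omega^x_{k_0}\le\frac12$ for all $x$. Also choose $y_0\ge2k_0$ such that, for all $x$ and all $y\ge y_0$,
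$$\sum_{y<k\le2y}p_x(k)\ge c\,\omega^x_{\lfloor y\rfloor}.$$
For $t\ge2/y_0$, (17) follows from (7) and $V_N\le N$.

For $t<2/y_0$, keep only the terms of $\Gamma_N$ with $j\le k_0$ and $2k_0\le k\le4/t$. Site $x$ then contributes at least $c\Sigma_x$, where
$$\Sigma_x=t^2\sum_{2k_0\le k\le4/t}k^2p_x(k).$$
Taking $y=y_0$ gives $\Sigma_x\ge ct^2$. Taking $y=2/t$ gives $\Sigma_x\ge c\,\omega^x_{\lfloor2/t\rfloor}$. These two bounds control the omitted small and large values of $k$. So $\Sigma_x\ge c\sum_k\min(1,t^2k^2)p_x(k)$, which proves (17).

Now let $1\le s\le a$, and split $V_N(a)=\int_0^12zG_N(az)\,dz$ at $z=s/a$. By (15), the part above $s/a$ is at most $Cs^{-\beta}V_N(a/s)$. The part below equals
$$(s/a)^2V_N(s)\le C(s/a)^2Ns^{-\beta/2}\le Cs^{-\beta/2}V_N(a/s).$$
Thus $V_N(a/s)\ge cs^{\beta/2}$. By monotonicity this extends to $1\le s\le\pi a$. Since $\Gamma_N$ is even, (6) and (17) give condition 3. ∎

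Part (a) of Theorem 2 follows from Proposition 8, Lemma 7 and (10).

### 4.2 Part (b)

We first check that
$$n/s_n\to\infty,\qquad0\le b_{M_n}-n\le2s_n\quad\text{for large }n.\tag{18}$$
For $\beta>1$ this holds because $m_x$ is bounded, $M_n\le n$ and $a_N=o(N)$.

For $\beta=1$ we have $b_N=\int_0^{a_N}G_N(y)\,dy$. As $a_N$ increases with $N$,
$$b_N-b_{N-1}\le a_N+a_NG_{N-1}(a_{N-1})\le2a_N .$$
Also $b_N/a_N=\int_0^1G_N(a_Nz)\,dz\to\infty$ by Fatou's lemma. This proves (18). By (13), $b_N\le CN\log(1+a_N)=a_N^{1+o(1)}$. So for $\beta=1$ we also have $\log(n/s_n)=o(\log n)$.

Let $n^*=\infty$ if $\beta>1$, and $n^*=n$ if $\beta=1$. Put
$$m_x'=\sum_{j=0}^{n^*}\bar F_x(j),\qquad e_x=\sum_{j=0}^{n^*}\bar F_x(j)\min\Big(1,\frac{j+1}{s_n}\Big).$$
For large $n$ we have $0\le m_x'-m_x[s_n]\le e_x$. We claim that
$$\sup_xe_x/m_x'\to0.\tag{19}$$

For $\beta>1$ this follows from (12), $m_x'\ge1$ and dominated convergence.

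For $\beta=1$, (12) shows that $e_x/m_x'$ is comparable to the average of the increasing function $\min(1,(j+1)/s_n)$ over $0\le j\le n$, with weights $(j+1)^{-\beta_x}$. By Chebyshev's sum inequality, this average is largest when $\beta_x=1$. It is then $O\big((1+\log(n/s_n))/\log n\big)=o(1)$.

Put $z_x=(n-\mu_x[s_n])/s_n$ and $\pi_n(x)=(z_x-z_{x+1})g_\beta(z_x)$. By (12), the mesh $\sup_xm_x[s_n]/s_n$ tends to zero. By (18) and the decay of $g_\beta$, the total mass of $\pi_n$ tends to 1. The mass of $W=\{x:|z_x|\le R\}$ tends to $\int_{-R}^Rg_\beta$.

For $R\ge2$ and large $n$, the interval $W$ contains $M_n$, and $\sum_Wm_x[s_n]\le(2R+1)s_n$. For $x\in W$, (19) gives
$$|V_x(s_n)-1|\le\sum_{w\in W}E\min(1,\tau_w^2/s_n^2)\le\frac2{s_n}\sum_{w\in W}e_w\to0 .$$
Since $s_n\to\infty$, this also forces $\min W\to\infty$. So Proposition 8 applies to $(x,s_n,\mu_x[s_n])$ along every sequence $x=x_n\in W$. By Lemma 7 and (10), uniformly on $W$,
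$$s_n|P(X_n=x)-\pi_n(x)|\le o(m_x')+Ce_x=o(m_x[s_n]).$$
Sum over $W$ and apply (S).

### 4.3 Part (c)

For $w>0$ and $y=(\kappa/w)^{1/\beta}$, a change of variables gives
$$f_\beta(w)=\frac{y^{1+\beta}g_\beta(y)}{\kappa\beta}\le C\min(1,w^{-1-1/\beta}).$$
Put $\pi_n(x)=\bar F_x(n)f_\beta(G_x(n))$. Since $G_{x+1}(n)-G_x(n)=\bar F_x(n)\le Cn^{-\beta}$, the total mass is again a Riemann sum and tends to 1. The mass of $W=\{x:1/R\le G_x(n)\le R\}$ tends to $\int_{1/R}^Rf_\beta$.

By (13), $cn^\beta\le x\le C_\varepsilon n^{\beta+\varepsilon}$ on $W$. So the sites of $W$ with $\beta_x\ge\beta+2\varepsilon$ have $\pi_n$-mass $O(n^{-\varepsilon})$. Choose $\varepsilon_n\to0$ so slowly that
$$W'=\{x\in W:\beta_x\le\beta+\varepsilon_n\}$$
satisfies $\pi_n(W\setminus W')\to0$.

Take any $x=x_n\in W'$, and pass to a subsequence along which $G_x(n)\to w$. Put $y=(\kappa/w)^{1/\beta}$ and $a=n/y$. By (14) and (16), $V_x(a)\to1$.

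By (12), $\bar F_x(nr)/\bar F_x(n)\to r^{-\beta}$ for $0<r\le1$, and this ratio is at most $Cr^{-(1+\beta)/2}$ for large $n$. Proposition 8, Lemma 7, (10) and dominated convergence give
$$\frac{P(X_n=x)}{\bar F_x(n)}\to y\int_0^1g_\beta(y-yr)r^{-\beta}\,dr=y^\beta\int_0^yg_\beta(y-z)z^{-\beta}\,dz .$$

The Laplace transform of $g_\beta$ is $\exp\big(-\int_0^\infty(1-e^{-uz})\kappa\beta z^{-1-\beta}dz\big)$. Differentiating in $u$ shows that
$$yg_\beta(y)=\kappa\beta\int_0^yg_\beta(y-z)z^{-\beta}\,dz .$$
So the limit above is $f_\beta(w)$.

Hence $|P(X_n=x)-\pi_n(x)|=o(\bar F_x(n))$ uniformly on $W'$. Since $\sum_W\bar F_x(n)\le R+1$, (S) finishes the proof. ∎

## 5. Proof of Corollary 3

We drop the index $x$. All estimates are uniform over the compact parameter set.

*Condition (H1).* We have
$$\log\Phi_k'=\log(1-\zeta)-\sum_{j=2}^k\log U'\circ\Phi_j ,$$
so $\Phi_k'\le1-\zeta$. The intervals $I_j$, $j\ge2$, are disjoint subsets of $[0,\zeta)$, where $U'$ is increasing. So the oscillation of $\log\Phi_k'$ is at most $\log U'(\zeta-)$, and $\Phi_k'\le Cp(k)$.

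The ratio of the endpoints of $I_j$ is at most $1/\zeta$. Hence $\sup_{I_j}U''\le C\inf_{I_j}U''$ for $j\ge2$, and
$$|(\log\Phi_k')'|\le C\sum_{j\ge2}p(j)\sup_{I_j}U''\le C\int_0^\zeta U''\le C .$$

*Condition (P).* Put $\gamma=(1-\zeta)\zeta^{-1-\alpha}$ and $y_k=\omega_k^{-\alpha}\ge1$. The relation $\omega_{k-1}=\omega_k+\gamma\omega_k^{1+\alpha}$ gives
$$y_k-y_{k-1}=y_k\big(1-(1+\gamma/y_k)^{-\alpha}\big).$$
The right side is at least $c$, and it equals $\alpha\gamma+O(1/y_k)$. So $y_k=\alpha\gamma k+O(\log(k+1))$, and $\omega_k\sim(\alpha\gamma k)^{-1/\alpha}$. Take $\beta_x=1/\alpha_x$. Birkhoff's theorem gives the density condition.

*The dichotomy.* We have $\sum_kk^2p(k)\asymp\sum_kk^{1-1/\alpha}$. This is comparable to $(1-2\alpha)^{-1}$ for $\alpha<1/2$, and is infinite otherwise. If its expectation is finite, Theorem 1(b) applies. If not, Birkhoff's theorem and monotone convergence give (I). ∎

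## 6. Proof of Theorem 4

Put $h_k=0$ for $k\le0$, and define
$$\varphi_x(k)=\frac1{\sigma_x}g_2\Big(\frac{k-\mu_x}{\sigma_x}\Big),\qquad\Delta_x(k)=P(T_x=k)-\frac{h_k(x)}\mu .$$
By (10) and independence, the difference inside (L) equals
$$\mathcal E(n,x)=\sum_{j\ge0}\Delta_x(n-j)\,\omega_j^x.\tag{20}$$
Note that (H2) implies $\mu>1$.

### 6.1 Part (a)

Compare the characteristic function of each centred $\tau_w$ with that of a normal variable of the same variance. By Taylor's formula and (3),
$$\big|e^{-is\mu_x/\sigma_x}\phi_x(s/\sigma_x)-e^{-s^2/2}\big|\le C|s|^{2+\delta}x^{-\delta/2}.$$
Use this for $|s|\le\log x$, and use (6) and (7) for $\log x<|s|\le\pi\sigma_x$. Fourier inversion gives
$$\sup_k|P(T_x=k)-\varphi_x(k)|=o(x^{-1/2-\eta}).\tag{21}$$

Next, using only (4), (5) and $\eta<1/2$, we show that
$$\max_{M_k/2\le x\le k}|\varphi_x(k)-h_k(x)/\mu|=o(k^{-1/2-\eta}).\tag{22}$$
Put $\tilde s=\sigma\sqrt{k/\mu}$ and $z=\mu(M_k-x)/\tilde s$, so that $h_k(x)/\mu=g_2(z)/\tilde s$. By (4) and (5),
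$$0\le\mu_{M_k}-k\le m_{M_k-1}=o(k^{1/2-\eta}),\qquad M_k=k/\mu+o(k^{1-\eta}).$$

Suppose $|x-M_k|\le\sqrt k\log k$. Then $\sigma_x/\tilde s=1+o(k^{-\eta})$. Applying (5) to $O(1+|z|)$ consecutive intervals gives
$$(k-\mu_x)/\sigma_x=z+o(k^{-\eta})(1+|z|).$$
The mean value theorem and the decay of $g_2'$ give (22) for these $x$. For the remaining $x$, use $|k-\mu_x|\ge|x-M_k|-1$. Both terms in (22) are then $O(e^{-c\log^2k})$.

We now treat $x$ outside the range of (22). If $x<M_k/2$, then $P(T_x=k)=O(1/k)$ by Chebyshev's inequality, and $h_k(x)=O(e^{-ck})$. If $x>k$, then $P(T_x=k)=0$ and $h_k(x)=O(e^{-cx})$. Since $m_x=O((x+1)^\eta)$, we conclude that
$$\sup_xm_x|\Delta_x(k)|=o(k^{-1/2}).$$

In (20), the terms with $j\le n/2$ therefore sum to $o(n^{-1/2})$, because $\sum_j\omega^x_j=m_x$. The other terms have $\omega_j^x\le2m_x/n$. Their sum is at most $\frac2n\sum_{0\le k<n/2}m_x|\Delta_x(k)|=o(n^{-1/2})$. This proves (L).

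### 6.2 Part (b)

Put $r=q\beta$, so that $r>\max\{4,2/(\beta-2)\}$. Let $\eta=1/r$, and choose $\delta$ with $2\eta<\delta<\min(1,\beta-2)$.

The variables $Y_x=\max(1,\sup_kk^\beta\omega_k^x)^{1/\beta}$ lie in $L^r$. Since $\bar F_x(y)\le\min(1,(2Y_x/y)^\beta)$, we have $E\tau_x^\gamma\le C_\gamma Y_x^\gamma$ for $0<\gamma<\beta$. Mixing implies ergodicity, so Birkhoff's theorem and the Borel–Cantelli lemma give (3).

For (4) and (5) we use Rio's Fuk–Nagaev inequality [R, Theorem 6.2 and (6.19a)], in the following form. Let $S_l$ be the partial sums of a centred stationary sequence in $L^p$, $p>2$, with strong mixing coefficients $O(n^{-v})$, where $v>p/(p-2)$. Then the covariances are absolutely summable, and for every $R\ge1$ and $y\ge1$,
$$\mathbb P\Big(\max_{l\le n}|S_l|\ge y\Big)\le C_R\Big(\big(n/y^2\big)^{R/2}+ny^{-\gamma(p)}\Big),\qquad\gamma(p)=\frac{(v+1)p}{v+p}>2 .$$

Both $m_x$ and $\operatorname{Var}\tau_x$ lie in $L^{r/2}$, and $v>r/(r-4)$. Apply the inequality to each, centred, with $p=r/2$, $n=2^i$ and $y=n^{3/4}$. Borel–Cantelli gives (4) with errors $O(N^{3/4})$. This suffices because $\eta<1/4$.

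The hypothesis $v>(r+2)/(r-4)$ is equivalent to $(1-2/r)\gamma(r)>2$. Choose $b\in(\frac12,1-\frac2r)$ with $b\gamma(r)>2$. Apply the inequality to $m_x-\mu$ on $[i^2,i^2+3i)$, with $p=r$, $y=i^b$ and $R$ large. The probabilities are summable in $i$. So the left side of (5) is almost surely $O(N^{b/2})=o(N^{1/2-\eta})$. Part (a) now applies.

The proofs of (4) and (5) used $r>4$ but not $r>2/(\beta-2)$. We need this below.

### 6.3 Part (c)

Put $r_c=\beta q_c(\beta)$ and $\eta=1/r_c\le1/4$. Let the $Y_x$ be i.i.d. with $\mathbb P(Y_x>y)=y^{-r_c}$ for $y\ge1$, and set
$$\omega_k^x=(1+k/Y_x)^{-\beta}.$$
Then $A=Y_0^\beta$ has all moments of order below $q_c$. Also $m_x\asymp Y_x$ and $\sum_jj\omega_j^x\le CY_x^2$. In this subsection all constants are nonrandom.

Almost surely, for large $x$ and all $k$,
$$|\Delta_x(k+1)-\Delta_x(k)|\le C/x .$$
For the term $P(T_x=k)$, this follows from (6), (7) and Fourier inversion. For the term $h_k(x)$, it follows from $0\le M_{k+1}-M_k\le1$ when $k\ge x/2$, and from $M_k\le k$ when $k<x/2$. Hence (20) gives
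$$\mathcal E(n,x)=m_x\big(\Delta_x(n)+O(Y_x/x)\big).\tag{23}$$

Let $\Omega_x$ be the event that $|\Delta_x(k)|\ge c_0x^{-1/2-\eta}$ for some integer $k\in[x/2,\mu_x]$. It depends only on $Y_0,\dots,Y_{x-1}$.

**Claim.** For some $c_0>0$, $\mathbb P(\Omega_x)\ge1/3$ for all large $x$.

Assume the claim. For each $R$, the event $B=\{\sum_x\mathbf 1_{\Omega_x}/x\le R\}$ satisfies $\sum_x\mathbb P(\Omega_x\cap B)/x\le R$. So $\liminf_x\mathbb P(\Omega_x\cap B)=0$, and $\mathbb P(B)\le2/3$. Hence $\sum_x\mathbf 1_{\Omega_x}/x=\infty$ with probability at least $1/3$.

The event $\{\varepsilon x^\eta\le Y_x\le2\varepsilon x^\eta\}$ is independent of $Y_0,\dots,Y_{x-1}$, and has probability $c_\varepsilon/x$ for large $x$. By Lévy's conditional Borel–Cantelli lemma, with probability at least $1/3$ it occurs together with $\Omega_x$ infinitely often.

For such $x$, let $n\ge x/2$ be the integer supplied by $\Omega_x$. Since $\eta\le1/4$, for a small fixed $\varepsilon$ formula (23) gives
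$$|\mathcal E(n,x)|\ge c\varepsilon x^\eta\big(c_0x^{-1/2-\eta}-C\varepsilon x^{\eta-1}\big)\ge c'n^{-1/2}.$$
So (L) fails. It remains to prove the claim.

*Case $\beta\ge5/2$, so $\eta=1/4$.* Put $l=\lfloor\sqrt x\rfloor$ and $k=\lceil\mu_x-l\rceil$. Exchange the two blocks of sites $[x-2l,x-l)$ and $[x-l,x)$. This preserves the law of the environment, and it changes neither $k$ nor $P(T_x=k)$.

The number $x-M_k$ differs by at most 1 from
$$\nu=\max\{i:m_{x-1}+\dots+m_{x-i}\le l\}.$$
Since $m_w\ge1$, the number $\nu$ depends only on the last block. So the exchange replaces $\nu$ by an independent copy $\nu'$.

The variable $m_0$ has finite positive variance. By the central limit theorem for renewal counts, $(\nu-l/\mu)/\sqrt l$ has a nondegenerate normal limit. So for a small $c$ and large $x$, with probability at least $2/3$,
$$|\nu-\nu'|\ge cx^{1/4},\qquad\nu,\nu'\in[l/(2\mu),l],\qquad x/2\le k\le2\mu x .$$
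On this event, the mean value theorem shows that the two values of $h_k(x)$ differ by at least $c'x^{-3/4}$. For small $c_0$, the event $\Omega_x$ therefore holds before or after the exchange. Thus $2\mathbb P(\Omega_x)\ge2/3$.

*Case $2<\beta<5/2$, so $\eta=(\beta-2)/2$.* Put
$$\Lambda(t)=it\int_0^\infty(e^{ity}-1-ity)\,y^{-\beta}\,dy .$$
This function is positively homogeneous of degree $\beta$. It is nonzero for $t\ne0$, because the integral has negative real part. We have
$$Ee^{it\tau_w}=1+itm_w-\tfrac12t^2E\tau_w^2+it\int_0^\infty(e^{ity}-1-ity)\bar F_w(y)\,dy$$
and $|\bar F_w(y)-(Y_w/y)^\beta|\le C(Y_w/y)^\beta\min(1,Y_w/y)$. Hence, when $|t|Y_w$ is small,
$$\log Ee^{it\tau_w}=itm_w-\tfrac12t^2\operatorname{Var}\tau_w+Y_w^\beta\Lambda(t)+O(|t|^3Y_w^3).$$

Since $\mathbb EY_0^3<\infty$, almost surely $\max_{w<x}Y_w=o(x^{1/3})$. Sum over $w<x$ and use the strong law of large numbers. Uniformly for $|s|\le\log x$,
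$$e^{-is\mu_x/\sigma_x}\phi_x(s/\sigma_x)=e^{-s^2/2}\exp\Big((c_1+o(1))x^{-\eta}\Lambda(s)+O(|s|^3x^{-1/2})\Big),$$
where $c_1=\sigma^{-\beta}\mathbb EY_0^\beta$. Fourier inversion, with (6) and (7) for larger $|s|$, gives
$$\sup_k\Big|x^\eta\sigma_x\big(P(T_x=k)-\varphi_x(k)\big)-H\Big(\frac{k-\mu_x}{\sigma_x}\Big)\Big|\to0,\qquad\hat H(s)=c_1\Lambda(s)e^{-s^2/2}.$$

The function $H$ is entire and not identically zero, so $H(z_0)\ne0$ for some $z_0<0$. Take $k=\lfloor\mu_x+z_0\sigma_x\rfloor$.

Section 6.2, applied with any $r\in(4,r_c)$, gives (4) and (5) with exponent $1/r>\eta$, and hence with exponent $\eta$. So (22) holds. For small $c_0$, almost surely $\Omega_x$ occurs for all large $x$. This proves the claim and the theorem. ∎
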